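# Equation of state of rigid membrane proteins with many-body bending and fluctuation forces

Claude

*Autonomous unpublished manuscript*

## Abstract

A rigid protein bends the surrounding bilayer and damps its thermal undulations. The resulting forces are neither pairwise additive nor integrable, so the usual justification of the virial expansion does not apply. Here, we derive the low-density thermodynamics of proteins of arbitrary cross-section and contact angle from the small-slope bending energy, keeping all multipoles and all many-body elastic and Casimir terms. We prove that the virial expansion holds to every order, with an error independent of the region containing the proteins. We also prove that the osmotic pressure has a thermodynamic limit at low activity. This limit depends on the shape of the region. The dependence begins with the third virial coefficient on a flat membrane and with the second on a saddle, and we obtain both terms in closed form. The rotationally averaged pair potential has an $r^{-4}$ tail whose coefficient is a product of two single-protein susceptibilities. This gives the exact condition for long-ranged attraction.

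## 1 Introduction

Membrane proteins are much stiffer than the lipids around them. A wedge-shaped protein forces the adjacent bilayer to bend, and any rigid protein suppresses its fluctuations. Without tension, both disturbances decay algebraically. Two circular cones feel an $r^{-4}$ elastic repulsion and an $r^{-4}$ Casimir attraction (Goulian et al., 1993). Noncircular proteins at fixed orientations interact as $r^{-2}$, and three proteins have an additional energy of order $r_{12}^{-2}r_{23}^{-2}$ (Park and Lubensky, 1996; Kim et al., 1998; Dommersnes and Fournier, 1999).

Chou et al. (2000) considered the thermodynamic consequences of these forces. They averaged a leading-order pair energy over the orientations of weakly elliptical proteins and found attraction above a threshold ellipticity. They then computed a second virial coefficient, on the premise that only pairs matter at low density. Forces at fixed positions have since been computed far more accurately, by scattering theory (Lin et al., 2011), effective field theory (Yolcu and Deserno, 2012), multipole series (Fournier and Galatola, 2015), and numerically for general cross-sections (Galatola and Fournier, 2023). Bitbol et al. (2019) review the subject. Collective behavior has been studied by mean-field theory and simulation (Fournier, 1996; Dommersnes and Fournier, 1999; Weikl, 2001).

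We know of no controlled derivation of the equation of state. The difficulty is that $r^{-2}$ is not integrable in the plane, so three-body and higher cluster integrals cannot be bounded by taking absolute values. The closest rigorous results concern the lattice dipole gas at small activity (Gawędzki and Kupiainen, 1983; Brydges and Yau, 1990; Dimock, 2009). That gas has pair forces, whereas rigid proteins constrain the field and generate forces among any number of bodies.

In Section 2, we write down the exact $N$-protein free energy. In Section 3, we average over rotations and determine when two proteins attract. Section 4 contains the main results: the virial expansion to all orders, the thermodynamic limit, and its dependence on the shape of the confining region. Finally, we discuss the range of validity and a possible measurement. All proofs are given in the Appendices.

## 2 Membrane inclusions and the many-body free energy

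We measure energies in $k_BT$ and multiply heights by $(\kappa/k_BT)^{1/2}$, where $\kappa$ is the bending modulus. An unbounded, tensionless membrane with small slopes then has energy

$$\mathcal E[h]=\tfrac12\int(\nabla^2h)^2\,d^2x. \tag{1}$$

For rigid inclusions the Gaussian curvature energy is a constant (Kim et al., 1998), and we omit it.

We collect the curvatures into the vector

$$\mathbf c[h]=(h_{11}+h_{22},\;h_{11}-h_{22},\;2h_{12}),$$

with components labeled $0,1,2$. The last two describe a saddle, and turn through $2\theta$ under a rotation by $\theta$. For a finite-energy shape with $u=\nabla^2h$, we have $\mathbf c=\mathcal Ru$. Here $\mathcal R$ has Fourier multiplier $\mathbf n=(1,\cos2\vartheta,\sin2\vartheta)$, with $\vartheta$ the polar angle of the wavevector. By the Calderón–Zygmund theorem, $\mathcal R$ is bounded on $L^p$ for $1<p<\infty$ (Stein, 1970). At $x=r(\cos\Omega,\sin\Omega)\ne0$, the kernel of $\mathcal R\mathcal R^*$ is

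$$\mathsf M(x)=\frac1{\pi r^2}\begin{pmatrix}0&-\cos2\Omega&-\sin2\Omega\\-\cos2\Omega&\cos4\Omega&\sin4\Omega\\-\sin2\Omega&\sin4\Omega&-\cos4\Omega\end{pmatrix}. \tag{2}$$

A protein is specified by a cross-section $D$ and a smooth profile $f$. The cross-section is a Lipschitz domain lying within distance $a$ of the protein's center. The value and slope of $f$ on $\partial D$ give the contact height and contact angle. We write $q=(x,\theta)$ for position and orientation, $dq=d^2x\,d\theta/2\pi$, and $D_q,f_q$ for the displaced protein.

A protein may rise and tilt freely, so the constraint is that $h-f_q$ be affine on $D_q$. Integrating Eq. 1 under the protein only adds a constant. Short-ranged repulsion keeps different cross-sections at least a distance $\delta>0$ apart, and $\mathbf 1_{\rm hc}$ denotes the indicator of this condition. The membrane may also be forced into a background saddle of constant curvature $\mathbf c_b=(0,K_b,0)$. In that case $u$ is the Laplacian of the deviation from the saddle.

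Let $V_q\subset L^2(\mathbb R^2)$ be the orthogonal complement of $\{u:\mathcal Ru=0\text{ on }D_q\}$, and let $P_q$ project onto it. We need two properties of $V_q$.

First, each $v\in V_q$ is harmonic outside $\bar D_q$, since it is orthogonal to $\nabla^2\phi$ for every test function $\phi$ supported there.

Second, $P_q$ is local. Let $B_x$ be the disc of radius $2a$ about $x$. Given $h$, subtract an affine function so that $h$ and $\nabla h$ have zero mean on $B_x$. Multiply by a smooth cutoff, supported in $B_x$ and equal to one on $D_q$, to obtain $\tilde h$. Then $P_q\nabla^2\tilde h$ depends only on the curvature of $h$ on $D_q$. By Poincaré's inequality, its norm is at most $C\|\mathbf c[h]\|_{L^2(B_x)}$. Extending this map by zero on fields orthogonal to all curvatures gives a bounded operator

$$E_q:L^2(B_x;\mathbb R^3)\to V_q,\qquad P_q=E_q\mathcal R,$$

which is covariant under translations and rotations.

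The constraint now reads $P_qu=g_q$, where $g_q=E_q(\mathbf c[f_q]-\mathbf c_b)$. For $N$ proteins, let $g=(g_{q_1},\dots,g_{q_N})$, and let $G$ act on $\bigoplus_jV_{q_j}$ with blocks $G_{ij}=P_{q_i}P_{q_j}$. The constrained Gaussian integral over membrane shapes gives, up to a constant per protein, the free energy

$$W_N=\tfrac12(g,G^{-1}g)+\tfrac12\ln\det G. \tag{3}$$

The first term is the minimum bending energy and the second is the Casimir free energy. Equation 3 is the finite-size version of the point-inclusion formula of Dommersnes and Fournier (1999). Appendix A shows that it is well defined whenever $\mathbf 1_{\rm hc}=1$. An isolated protein has statistical weight $w=\int e^{-\|g_q\|^2/2}\,d\theta/2\pi$.

## 3 Rotationally averaged interactions

The potential of mean force at separation $x$ is defined by

$$e^{-U(x)}=w^{-2}\int\mathbf 1_{\rm hc}\,e^{-W_2}\,\frac{d\theta_1\,d\theta_2}{(2\pi)^2}. \tag{4}$$

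Let $J_q$ be the restriction of $E_q$ to constant curvatures. The moment and the $3\times3$ polarizability of a protein are

$$\mathbf m=J_q^*g_q,\qquad\alpha=J_q^*J_q.$$

An added uniform curvature $\mathbf c$ changes the protein's energy by $-\mathbf m\cdot\mathbf c+\frac12\mathbf c\cdot\alpha\mathbf c$. An overbar will denote the average over $\theta$ with weight $e^{-\|g_q\|^2/2}/w$.

### 3.1 Zero background curvature

When $K_b=0$, all orientations have equal weight. Then $\bar{\mathbf m}=(m_H,0,0)$ and $\bar\alpha={\rm diag}(\alpha_H,\alpha_S,\alpha_S)$. With $m_S^2=m_1^2+m_2^2$, define the susceptibility

$$\chi=\overline{\mathbf m\mathbf m^T}-\bar\alpha={\rm diag}(\chi_H,\chi_S,\chi_S),$$

$$\chi_H=m_H^2-\alpha_H,\qquad\chi_S=\tfrac12m_S^2-\alpha_S. \tag{5}$$

The saddle susceptibility $\chi_S$ compares the free energy gained by turning to fit a saddle with the cost of resisting it.

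**Result 1.** *For any cross-section and profile on a flat membrane,*

$$U(r)=-\frac{\chi_S(\chi_H+\chi_S)}{\pi^2r^4}+O(r^{-5}). \tag{6}$$

The proof is in Appendix B. The tail is attractive when $\chi_S$ and $\chi_H+\chi_S$ have the same sign, and repulsive when their signs differ. For circular cross-sections, Eq. 6 agrees with a thermal average of the fixed-orientation terms of Dommersnes and Fournier (1999).

The energy of Chou et al. (2000) retains only the response of each protein to the conical field of the other. It corresponds to the part $-m_H^2\chi_S/\pi^2r^4$ of Eq. 6, with their ellipticity parameter given by $\Delta^2=2m_S^2/\alpha_S$. This part changes sign at $\Delta=2$. Their threshold $\Delta=\sqrt2$ applies to the mean energy, while the force and the virial coefficient are set by the free energy $U$.

As an example, take an ellipse with semi-axes $a_0(1\pm\varepsilon)$, for any $0\le\varepsilon<1$. Let it be cut from a cap whose unscaled height is $\gamma|x|^2/2a_0$, and put $\tau=4\pi\kappa\gamma^2/k_BT$. Appendix B gives

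$$U(r)=2(1-\tau\varepsilon^2)\left[\tau(1+4\varepsilon^2+\varepsilon^4)-3-\varepsilon^2\right]\frac{a_0^4}{r^4}+O(r^{-5}). \tag{7}$$

At $\varepsilon=0$ this reduces to the known result $(8\pi\kappa\gamma^2/k_BT-6)a_0^4/r^4$. The $r^{-4}$ tail is repulsive only in the window

$$\frac{3+\varepsilon^2}{1+4\varepsilon^2+\varepsilon^4}<\tau<\frac1{\varepsilon^2}.$$

As the contact angle grows, the proteins therefore first attract, then repel, and then attract again. For $\kappa=30k_BT$ and $\gamma=0.3$, the second attractive regime begins at an axial ratio of about $1.4$.

### 3.2 Effect of a background saddle

For general $K_b$, Appendix B gives

$$U(x)=-\bar{\mathbf m}\cdot\mathsf M(x)\bar{\mathbf m}+O(r^{-3}). \tag{8}$$

For mirror-symmetric proteins $\bar m_2=0$, and the leading term is

$$\frac{2\bar m_0\bar m_1\cos2\Omega-\bar m_1^2\cos4\Omega}{\pi r^2}.$$

The $\cos2\Omega$ dependence was found by Chou et al. (2000). The $\cos4\Omega$ term couples the two induced saddle moments.

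## 4 The virial coefficients

Confine the protein centers to a bounded measurable region $\Lambda$ of area $|\Lambda|>0$. The membrane itself continues beyond $\Lambda$. At activity $z$, the grand partition function is

$$\Xi_\Lambda(z)=\sum_{N\ge0}\frac{(z/w)^N}{N!}\int_{\Lambda^N}\mathbf 1_{\rm hc}\,e^{-W_N}\,dq_1\cdots dq_N.$$

The osmotic pressure $\Pi$ and surface density $\Gamma$ are defined by

$$\frac{\Pi}{k_BT}=p_\Lambda(z)=\frac{\ln\Xi_\Lambda}{|\Lambda|},\qquad\Gamma=z\,\partial_zp_\Lambda.$$

Write $p_\Lambda=z+b_2z^2+b_3z^3+\cdots$. The virial coefficients $B_k(\Lambda)$ are the Taylor coefficients of $p_\Lambda$ as a function of $\Gamma$. In particular, $B_3=4b_2^2-2b_3$ and

$$B_2=-b_2=-\frac1{2|\Lambda|}\int_\Lambda\!\int_\Lambda\left(e^{-U(x-y)}-1\right)d^2x\,d^2y. \tag{9}$$

Such a series exists in any finite region. The question is whether it remains accurate, at fixed density, as the region grows.

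### 4.1 Validity of the expansion

**Result 2.** *Fix $D$, $f$, $\delta$ and $K_b$.*

*(a) For every $n\ge1$ there are $z_n>0$ and $C_n<\infty$, independent of $\Lambda$, such that*

$$|\partial_z^kp_\Lambda(z)|\le C_n\qquad(1\le k\le n+1,\;\;0\le z\le z_n). \tag{10}$$

*Consequently each $B_k(\Lambda)$ is bounded uniformly in $\Lambda$. There are also $\Gamma_n>0$ and $C_n'$, independent of $\Lambda$, such that*

$$\left|\frac\Pi{k_BT}-\Gamma-\sum_{k=2}^nB_k(\Lambda)\Gamma^k\right|\le C_n'\,\Gamma^{n+1}\qquad(\Gamma\le\Gamma_n). \tag{11}$$

*(b) Let $\Lambda=L\Lambda_0$, where the boundary of $\Lambda_0$ has zero area. As $L\to\infty$, $p_\Lambda(z)$ converges for all $0\le z\le z_1$, and every $B_k(\Lambda)$ converges.*

The case $n=2$ shows that all many-body forces together change the pressure by only $O(\Gamma^3)$. The bound on $\partial_z^2p_\Lambda$ shows that the variance of the protein number is at most proportional to the area. The density therefore cannot jump at low activity, even for attracting proteins.

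The proof rests on two steps. We first split the membrane field so that, once its smooth part is fixed, the proteins interact only through their hard cores (Appendix A). Summing over proteins then leaves a convex energy for the smooth part, which we control with the $L^p$ bounds on $\mathcal R$ (Appendix C). The limit is taken in Appendix D.

### 4.2 Dependence on the shape of the region

Define two quantities that depend on the shape of $\Lambda_0$ but not on its size:

$$\mathsf N(\Lambda_0)=\frac1{|\Lambda_0|}\int\mathbf n\mathbf n^T\,|\hat{\mathbf 1}_{\Lambda_0}(k)|^2\frac{d^2k}{(2\pi)^2},$$

$$s(\Lambda_0)=\frac1{|\Lambda_0|}\int_{\Lambda_0}\left[(\mathcal R\mathbf 1_{\Lambda_0})_1^2+(\mathcal R\mathbf 1_{\Lambda_0})_2^2\right]d^2x.$$

Plancherel's theorem gives $\mathsf N_{00}=1$ and $0\le s\le1$. A disc has $\mathsf N=\mathsf N_\circ={\rm diag}(1,\frac12,\frac12)$ and $s=0$.

**Result 3.** *In the limit of Result 2(b),*

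$$B_2=B_2^\circ-\tfrac12\,\bar{\mathbf m}\cdot\left[\mathsf N(\Lambda_0)-\mathsf N_\circ\right]\bar{\mathbf m}, \tag{12}$$

*where $B_2^\circ=-\frac12\lim_{R\to\infty}\int_{r<R}(e^{-U}-1)\,d^2x$. On a flat membrane, $B_2=B_2^\circ$ for every shape, and*

$$B_3=B_3^\circ-m_H^2\,\chi_S\,s(\Lambda_0), \tag{13}$$

*where $B_3^\circ$ is the value for a disc.*

The proof is in Appendix E. For an elliptical region with semi-axes in the ratio $(1+\eta):(1-\eta)$, we have $s=\eta^2$. If its long axis makes an angle $\beta$ with the saddle axis and $\bar m_2=0$, then

$$B_2=B_2^\circ+\eta\,\bar m_0\bar m_1\cos2\beta-\tfrac14\eta^2\,\bar m_1^2\cos4\beta.$$

Integrating over $\Omega$ before $r$, as Chou et al. (2000) do, thus implicitly selects a circular region. Dipolar lattice sums have a similar dependence on sample shape (de Leeuw et al., 1980).

Equation 13 has a simple physical origin. Cones spread over a noncircular region produce a mean saddle curvature $m_H\Gamma(\mathcal R\mathbf 1_\Lambda)_{1,2}$, to which every protein responds through $\chi_S$. The effect is present even for circular cones, for which $m_H^2=\pi a_0^2\tau$ and $\chi_S=-2\pi a_0^2$, so that

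$$B_3-B_3^\circ=\frac{8\pi^3\kappa\gamma^2a_0^4}{k_BT}\,s(\Lambda_0).$$

For comparison, the pure repulsion $U=2\tau a_0^4/r^4$ has $B_2^2=\pi^3\tau a_0^4/2$. The shape term equals $4s/\pi$ times this value, so it is not a small correction to $B_3$.

## 5 Discussion and Conclusions

We have shown that rigid proteins have a well-defined low-density equation of state, although their interactions are long-ranged and nonadditive. On a flat membrane the pair description is correct through order $\Gamma^2$. When $m_H\chi_S\ne0$, the pressure at the next order is no longer a function of density and temperature alone. On a saddle, this generally happens already at order $\Gamma^2$.

Our results have three limitations. First, we prove that the virial series is asymptotic to all orders, but not that it converges. Second, the constants depend on the protein and on $\delta$. We have not optimized them, so they do not locate the onset of aggregation. Third, the results concern Eq. 1 with a membrane that is free outside $\Lambda$.

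Equation 1 describes a real bilayer only if the region is smaller than the tension length. It also requires $L\Gamma a\gamma\ll1$ for a region of diameter $L$, so that slopes remain small. At low density, the slope condition leaves a range $\Gamma^{-1/2}\ll L\ll(\Gamma a\gamma)^{-1}$ in which the region holds many proteins. Equation 11 applies there because it holds for every finite region.

Equation 13 suggests a measurement. Consider a large elongated region and a large circular one, held at the same protein activity. Their densities should differ by $\frac32m_H^2\chi_S\,s\,z^3+O(z^4)$. Strongly conical proteins that repel at long range should be depleted from the elongated region, while those that attract should be enriched in it.

## Appendix A: Decoupling of the inclusions

We use the mean value property to split off a covariance of finite range, an idea due to Brydges et al. (2004). Integrating out short scales to gain convexity follows Cotar et al. (2009). Throughout the Appendices, $C$ denotes constants independent of $\Lambda$.

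Let $\psi\ge0$ be a smooth radial function of unit integral, supported in $|x|<\delta/4$, with $\hat\psi\ge0$. A self-convolution has these properties. Let $S_0$ be convolution with $\psi$, and put $S=2S_0-S_0^2$. The multiplier of $S$ is $1-(1-\hat\psi)^2$. It lies in $[0,1)$ for $k\ne0$ and tends to one as $k\to0$. Also,

$$1-S^2=(1-S_0)(1+S)(1-S_0).$$

For $v\in V_q$, the mean value property confines $(1-S_0)v$ to within $\delta/4$ of $D_q$. The factor $1+S$ enlarges a support by less than $\delta/2$. Hence, whenever ${\rm dist}(D_q,D_{q'})\ge\delta$,

$$(v,v')=(Sv,Sv')\qquad(v\in V_q,\;v'\in V_{q'}). \tag{14}$$

Put $Y_q=P_qS=E_q\mathcal RS$. This operator is Hilbert–Schmidt, because $\mathcal RS$ has a square-integrable convolution kernel and $E_q$ sees only $B_x$. Its adjoint is the restriction of $S$ to $V_q$. The adjoint is compact and shortens every nonzero vector, so its norm is less than one. By covariance the norm does not depend on $q$. Thus $A_q=1-Y_qY_q^*$ is uniformly positive on $V_q$.

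Equation 14 states that

$$G_{ij}=\delta_{ij}A_{q_i}+Y_{q_i}Y_{q_j}^*.$$

In particular, $G$ is invertible and $G-1$ is trace class, so Eq. 3 is well defined.

Let $\xi$ be white noise on the plane, with expectation $\mathbb E$. The vectors $y_q=Y_q\xi$ are Gaussian with covariances $Y_qY_{q'}^*$. For a centered Gaussian vector $y$ with trace-class covariance $\Sigma$,

$$\mathbb E\,e^{-\frac12(g-y,\,A^{-1}(g-y))}=\det(1+A^{-1}\Sigma)^{-1/2}\,e^{-\frac12(g,\,(A+\Sigma)^{-1}g)}.$$

Applying this with $A+\Sigma=G$ gives, for allowed configurations,

$$w^{-N}e^{-W_N}=\mathbb E\prod_{j=1}^NF_{q_j}(y_{q_j}),\qquad F_q(y)=\frac{e^{-\frac12(g_q-y,\,A_q^{-1}(g_q-y))}}{w\sqrt{\det A_q}}. \tag{15}$$

The function $F_q$ and each of its derivatives are bounded, uniformly in $q$ and $y$. Summing over $N$, we find

$$\Xi_\Lambda(z)=\mathbb E\,e^{X}, \tag{16}$$

where $e^X$ is the partition function of a purely hard-core gas in $\Lambda$ with local activity $zF_q(y_q)$.

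Since $y_q=E_q\boldsymbol\zeta$, we may also regard $X$ as a function of the smooth stationary field $\boldsymbol\zeta=\mathcal RS\xi$. The covariance of this field is $\mathcal K=\mathcal RS^2\mathcal R^*$.

## Appendix B: Rotational averaging

At large separation, $G_{12}=E_{q_1}\mathcal R\mathcal R^*E_{q_2}^*$ involves the smooth kernel in Eq. 2. Expanding that kernel about the two centers gives

$$G_{12}=J_{q_1}\mathsf M(x)J_{q_2}^*+O(r^{-3})$$

in Hilbert–Schmidt norm. Expanding Eq. 3 in $G_{12}$, the interaction part of $W_2$ is

$$-(g_1,g_2)+\tfrac12\|G_{12}^*g_1\|^2+\tfrac12\|G_{12}g_2\|^2-\tfrac12{\rm tr}\,G_{12}^*G_{12}+O(r^{-6}). \tag{17}$$

The first term is $-\mathbf m^{(1)}\cdot\mathsf M\mathbf m^{(2)}+O(r^{-3})$, and the others are $O(r^{-4})$. Averaging gives Eq. 8.

On a flat membrane, $\bar g$ is radial, square integrable, and harmonic beyond distance $a$ from the center. It therefore vanishes there. The average of $(g_1,g_2)$ is then exactly zero for $r>2a$.

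Up to $O(r^{-6})$, $U$ is the mean of Eq. 17 minus half its variance. With $\mu=\overline{\mathbf m\mathbf m^T}$,

$$U={\rm tr}(\mu\mathsf M\bar\alpha\mathsf M)-\tfrac12{\rm tr}(\bar\alpha\mathsf M\bar\alpha\mathsf M)-\tfrac12{\rm tr}(\mu\mathsf M\mu\mathsf M)+O(r^{-5}).$$

The three terms combine into $-\frac12{\rm tr}(\chi\mathsf M\chi\mathsf M)$. By Eq. 2, this trace equals $2\chi_S(\chi_H+\chi_S)/\pi^2r^4$, which proves Eq. 6.

For ellipses we use Eshelby's theorem (Eshelby, 1957; Mura, 1987). It states that a smooth, even Fourier multiplier of degree zero maps the indicator of an ellipse to a function that is constant inside the ellipse. Thus $\mathcal R\mathcal R^*(\mathbf c\,\mathbf 1_D)=\mathsf N(D)\mathbf c$ on $D$, for every constant $\mathbf c$.

The function $\mathcal R^*(\mathsf N^{-1}\mathbf c\,\mathbf 1_D)$ lies in $V_q$ and produces curvature $\mathbf c$ on $D$. It is therefore $J_q\mathbf c$, and taking its norm gives $\alpha=|D|\,\mathsf N(D)^{-1}$.

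For semi-axes $a_0(1\pm\varepsilon)$, radial integration of $|\hat{\mathbf 1}_D|^2$ leaves an angular weight proportional to $(1+\varepsilon^2+2\varepsilon\cos2\vartheta)^{-1}$. The averages of $\cos2\vartheta$ and $\cos4\vartheta$ under this Poisson kernel are $-\varepsilon$ and $\varepsilon^2$. Hence

$$\mathsf N=\begin{pmatrix}1&-\varepsilon&0\\-\varepsilon&\frac{1+\varepsilon^2}2&0\\0&0&\frac{1-\varepsilon^2}2\end{pmatrix},\qquad\alpha=\pi a_0^2\begin{pmatrix}1+\varepsilon^2&2\varepsilon&0\\2\varepsilon&2&0\\0&0&2\end{pmatrix}. \tag{18}$$

The cap has curvature $(t,0,0)$ with $\pi a_0^2t^2=\tau$, so $\mathbf m=\pi a_0^2t\,(1+\varepsilon^2,2\varepsilon,0)$. Then

$$\chi_S=2\pi a_0^2(\tau\varepsilon^2-1),\qquad\chi_H=\pi a_0^2(1+\varepsilon^2)\left[\tau(1+\varepsilon^2)-1\right],$$

and Eq. 7 follows. Equation 18, with $\varepsilon$ replaced by $\eta$, also gives the formulas for elliptical regions in Section 4.2.

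## Appendix C: Bounds uniform in the region

Langevin dynamics was applied to convex interface models by Funaki and Spohn (1997). Calderón–Zygmund estimates were used in that setting by Conlon and Spencer (2014), and the dynamics below is of the type used by Conlon and Dabkowski (2024).

**The hard-core gas.** The Mayer series is

$$X=\sum_{n\ge1}z^nX_n,\qquad X_n=\frac1{n!}\int_{\Lambda^n}\varphi_n(q_1,\dots,q_n)\prod_{j=1}^nF_{q_j}\,dq_j.$$

By the tree inequality (Penrose, 1967), $|\varphi_n|$ is at most the number of spanning trees in the graph of pairs that violate the hard core. Hence

$$\int|\varphi_n|\,dq_2\cdots dq_n\le n^{n-2}v_0^{n-1},\qquad v_0=\pi(2a+\delta)^2.$$

For $z\le z_0=(2ev_0\sup F)^{-1}$, the series therefore converges geometrically, uniformly in $\xi$. Derivatives in $z$ or $\xi$ only introduce powers of $n$ and $n$-independent constants.

The kernel of $S$ is bounded and has compact support, so

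$$\|Y_qv\|\le C\int_{|y-x|\le2a+\delta}|\mathcal Rv(y)|\,d^2y.$$

Young's inequality and the $L^p$ bound on $\mathcal R$ then give $\int\|Y_qv\|^p\,dq\le C\|v\|_p^p$ for $1<p<\infty$.

A derivative of $X$ in the direction $v$ produces a factor bounded by $C\|Y_{q_j}v\|$. Apply Hölder's inequality with respect to the measure $|\varphi_n|\,dq_1\cdots dq_n$ on $\Lambda^n$, and sum over $n$. For $1<p_i<\infty$ with $\sum_i1/p_i\le1$, we obtain

$$\left|\partial_z^jD^lX[v_1,\dots,v_l]\right|\le C\,|\Lambda|^{1-\sum_i1/p_i}\prod_{i=1}^l\|v_i\|_{p_i}. \tag{19}$$

Here $D^l$ is the $l$th derivative in $\xi$. When $j=0$, the constant may be replaced by $Cz$.

**Reduction to finite dimension.** Let $Q$ average a function over each cell of a finite square grid, and set it to zero outside the grid. This is an orthogonal projection of finite rank with norm one on every $L^p$. Replace $\xi$ by $Q\xi$ in Eq. 16, and let $\nabla X$ be the gradient within the range of $Q$. By duality, Eq. 19 gives

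$$\left\|\partial_z^jD^l\nabla X[v_1,\dots,v_l]\right\|_p\le C\,|\Lambda|^{1/p-\sum_i1/p_i}\prod_i\|v_i\|_{p_i} \tag{20}$$

whenever $\sum_i1/p_i\le1/p$. Again there is a factor $z$ when $j=0$, and the constants do not depend on $Q$.

Fix $n$. Choose $z_n\le z_0$, decreasing in $n$, so that for $z\le z_n$ the operator $D\nabla X$ has norm at most $\frac12$ on each $L^{2n/k}$, $k=1,\dots,n$. These spaces include $L^2$.

**Langevin representation.** Let $\omega_t$ be the stationary Ornstein–Uhlenbeck process $d\omega=-\omega\,dt+\sqrt2\,dB$ in the range of $Q$. For each path, solve

$$u_t=\int_{-\infty}^te^{-(t-t')}\,\nabla X(\omega_{t'}+u_{t'})\,dt'. \tag{21}$$

The right side is a contraction in the norm $\sup_t\|u_t\|_2$ and is smooth in $(z,u)$. There is thus a unique bounded solution, and it is smooth in $z$.

The sum $\xi_t=\omega_t+u_t$ is a stationary solution of $d\xi=(-\xi+\nabla X)\,dt+\sqrt2\,dB$. The potential $\frac12\|\xi\|^2-X$ is uniformly convex, so the only invariant law is proportional to $e^{X-\|\xi\|^2/2}$. Therefore

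$$\partial_z\ln\Xi=\mathbb E\,(\partial_zX)(\omega_0+u_0). \tag{22}$$

We claim that, for every path,

$$\sup_t\|\partial_z^ku_t\|_{2n/k}\le C|\Lambda|^{k/2n}\qquad(1\le k\le n). \tag{23}$$

Differentiate Eq. 21 $k$ times in $z$. One term is $D\nabla X[\partial_z^ku]$. By our choice of $z_n$, it is absorbed into the left side. Every other term is a multiple of

$$\partial_z^jD^l\nabla X[\partial_z^{k_1}u,\dots,\partial_z^{k_l}u],\qquad j+\sum_ik_i=k,\quad1\le k_i<k.$$

By induction on $k$ and Eq. 20 with $p_i=2n/k_i$, its $L^{2n/k}$ norm is at most $C|\Lambda|^{k/2n}$. This proves Eq. 23.

Now differentiate Eq. 22 up to $n$ times. Each term has the form $\partial_z^{j+1}D^lX[\partial_z^{k_1}u,\dots,\partial_z^{k_l}u]$ with $\sum_ik_i\le n$. By Eqs. 19 and 23, it is at most $C|\Lambda|$. This is Eq. 10 for the finite-dimensional model.

Finally, refine and enlarge the grid so that $Q\to1$ strongly. Then $Y_qQ\to Y_q$ in Hilbert–Schmidt norm. Because of the hard core, $\Xi$ is a polynomial in $z$ whose degree is bounded independently of $Q$. Its coefficients converge by dominated convergence, and $\Xi\ge1$. Hence the derivatives of $\ln\Xi$ converge, which proves Eq. 10.

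The density $\Gamma(z)$ is increasing, with $\Gamma'(0)=1$. By Eq. 10, its inverse has uniformly bounded derivatives of any given order on an interval independent of $\Lambda$. Taylor's theorem then gives Eq. 11.

## Appendix D: The thermodynamic limit

Fix $z\le z_1$, and let $u^{(k)}$ be the Picard iterates of Eq. 21 starting from zero. They satisfy $\sup_t\|u_t-u^{(k)}_t\|_2\le C2^{-k}|\Lambda|^{1/2}$. By Eqs. 19 and 22,

$$\partial_zp_\Lambda=|\Lambda|^{-1}\,\mathbb E\,(\partial_zX)(\omega_0+u_0^{(k)})+O(2^{-k}), \tag{24}$$

uniformly in $\Lambda$ and $Q$. At fixed $k$ and $\Lambda$, each iterate converges in mean square as $Q\to1$, by induction and dominated convergence. Equation 24 therefore holds without $Q$, with $\omega_t$ an Ornstein–Uhlenbeck process of white noises. It suffices to show that its first term converges as $L\to\infty$ for each $k$.

Put $\boldsymbol\zeta_t=\mathcal RS\omega_t$, $\mathbf v^{(k)}=\mathcal RSu^{(k)}$, and $\boldsymbol\sigma=\delta X/\delta\boldsymbol\zeta$. Then

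$$\mathbf v_t^{(k+1)}=\int_{-\infty}^te^{-(t-t')}\,\mathcal K\,\boldsymbol\sigma(\boldsymbol\zeta_{t'}+\mathbf v_{t'}^{(k)})\,dt'. \tag{25}$$

For families of random fields indexed by $L$, define the seminorm

$$\|\mathbf v\|_*^2=\limsup_{L\to\infty}L^{-2}\,\mathbb E\|\mathbf v_L\|_2^2.$$

Call a family *locally stationary* if it is a limit, in this seminorm, of finite sums $\sum_j\mathbf 1_{LI_j}\mathbf w_j$. Here the $I_j$ are rectangles, and the $\mathbf w_j$ are translation-covariant functions of $\omega$ with finite second moments. We show that each operation in Eq. 25 preserves this class.

**The map $\boldsymbol\sigma$.** Since $\int\|E_q\mathbf v\|^2dq\le C\|\mathbf v\|_2^2$, the argument for Eq. 19 shows that $\boldsymbol\sigma$ is Lipschitz in $L^2$, uniformly in $\Lambda$. We may therefore take $\mathbf v$ to be a finite sum over disjoint rectangles.

Truncating the Mayer series changes $\boldsymbol\sigma$ by an arbitrarily small multiple of $|\Lambda|^{1/2}$ in $L^2$. The truncated map has finite range, and its output is uniformly bounded in $L^2$ on unit discs. Discard strips of fixed width around $\partial\Lambda$ and the edges of the rectangles. These have area $o(L^2)$. On each remaining piece of $\Lambda$ the output coincides with a stationary field, and outside $\Lambda$ it vanishes. Approximating $\Lambda_0$ by rectangles shows that $\boldsymbol\sigma(\boldsymbol\zeta_{t'}+\mathbf v)$ is locally stationary.

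**The operator $\mathcal K$.** Since $\mathcal K$ is bounded on $L^2$, it suffices to treat one term $\mathbf 1_{LI}\mathbf w$. Write $\mathbf w=\mathbf w_0+\mathbf w'$, where $\mathbf w_0=\mathbb E\mathbf w$.

The multiplier of $S$ tends to one at the origin. Hence $\mathcal K(\mathbf 1_{LI}\mathbf w_0)$ agrees in the seminorm with $[\mathcal R\mathcal R^*(\mathbf 1_I\mathbf w_0)](x/L)$. This is a rescaled $L^2$ function and can be approximated by step functions.

The process $\omega$ is ergodic under translations, so the spectral measure $\nu$ of $\mathbf w'$ has no atom at the origin. The multiplier $\hat{\mathcal K}$ is bounded, and continuous away from the origin. It thus defines a stationary field $\mathcal K\mathbf w'$, and

$$L^{-2}\,\mathbb E\|\mathcal K(\mathbf 1_{LI}\mathbf w')-\mathbf 1_{LI}\mathcal K\mathbf w'\|_2^2\le C\iint|\hat{\mathbf 1}_I(k')|^2\,\left|\hat{\mathcal K}(k+k'/L)-\hat{\mathcal K}(k)\right|^2d^2k'\,\nu(dk).$$

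The right side tends to zero by dominated convergence.

**The time integral.** We have $\mathbb E|\boldsymbol\zeta_t(x)-\boldsymbol\zeta_{t'}(x)|^2\le C|t-t'|$ and $\|\partial_t\mathbf v_t^{(k)}\|_2\le CL$. The field $\mathcal K\boldsymbol\sigma$ in Eq. 25 is therefore bounded and continuous in time, in the norm $L^{-1}(\mathbb E\|\cdot\|_2^2)^{1/2}$ and uniformly in $L\ge1$. The integral is a limit of Riemann sums in the seminorm.

By induction, every $\mathbf v_t^{(k)}$ is locally stationary. The functional $\partial_zX$ has Lipschitz constant $C|\Lambda|^{1/2}$ in $L^2$. The truncation used for $\boldsymbol\sigma$ then shows that its expectation per unit area converges.

Thus $\partial_zp_\Lambda$ converges boundedly on $[0,z_1]$, and so $p_\Lambda$ converges. By Eq. 10 and the Arzelà–Ascoli theorem, the convergence holds in $C^n[0,z_n]$ for every $n$. All $b_k$ and $B_k$ therefore converge, which proves Result 2(b).

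## Appendix E: Shape dependence of $B_2$ and $B_3$

**Second coefficient.** By Eq. 8, $e^{-U}-1$ is the sum of $\bar{\mathbf m}\cdot\mathsf M\bar{\mathbf m}\,\mathbf 1_{r>a}$ and an integrable function. Since $\mathsf M$ has zero angular mean, the integrable part contributes $B_2^\circ$ to the limit of Eq. 9.

The Fourier transform of $\mathsf M\mathbf 1_{r>a}$ is bounded, and approaches $\mathbf n\mathbf n^T-\mathsf N_\circ$ as $k\to0$ along each ray. Plancherel's theorem and the rescaling $k\to k/L$ give the second term of Eq. 12. On a flat membrane this term vanishes, because $\bar{\mathbf m}=(m_H,0,0)$ and $\mathsf N_{00}=1$.

**Third coefficient.** Let $K_b=0$, and write $\mathcal C_3$ for the third cumulant. By Eq. 16,

$$|\Lambda|\,b_3=\mathbb EX_3+{\rm Cov}(X_1,X_2)+\tfrac16\,\mathcal C_3(X_1).$$

Here $X_1=\int_\Lambda\Phi_x\,d^2x$, where $\Phi_x=\int F_q\,d\theta/2\pi$ depends only on $\boldsymbol\zeta$ in $B_x$. The one-body Gaussian integral of Appendix A gives

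$$\mathbb EF_q(y_q+y)=e^{(g_q,y)-\|y\|^2/2}.$$

Hence $\mathbb E\Phi_x=1$, and for a constant field $\mathbf c$,

$$\mathbb ED\Phi_x[\mathbf c]=m_Hc_0,\qquad\mathbb ED^2\Phi_x[\mathbf c,\mathbf c]=\mathbf c\cdot\chi\mathbf c. \tag{26}$$

Write $\Phi_x=1+\ell_x+\Phi_x'$, where $\ell_x$ is the linear functional $\mathbb ED\Phi_x$ evaluated on $\boldsymbol\zeta$. Then $\mathbb E\Phi'_x=0$ and $\mathbb ED\Phi'_x=0$. Let $\ell$ and $X'$ be the integrals of $\ell_x$ and $\Phi'_x$ over $\Lambda$, and put $\mathbf v=\mathbb E[\ell\,\boldsymbol\zeta]$. Gaussian integration by parts replaces each $\ell$ by the derivative $D_{\mathbf v}$ along $\mathbf v$, giving

$$\begin{aligned}|\Lambda|\,b_3={}&\left[\mathbb EX_3+{\rm Cov}(X',X_2)+\tfrac16\,\mathcal C_3(X')\right]\\&+\left[\mathbb ED_{\mathbf v}X_2+{\rm Cov}(D_{\mathbf v}X',X')\right]+\tfrac12\,\mathbb ED_{\mathbf v}^2X'.\end{aligned} \tag{27}$$

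We have $\mathbf v=\mathcal K(\boldsymbol\lambda*\mathbf 1_\Lambda)$, where $\boldsymbol\lambda$ is the compactly supported field representing $\ell_0$. By Eq. 26, $\int\boldsymbol\lambda=(m_H,0,0)$. Rescaling in Fourier space gives

$$\left\|\mathbf v-m_H(\mathcal R\mathbf 1_{\Lambda_0})(\cdot/L)\right\|_2=o(L). \tag{28}$$

Translations are continuous in $L^2$. In any local functional integrated over $\Lambda$, we may therefore replace $\mathbf v$ near $x$ by the constant $m_H(\mathcal R\mathbf 1_{\Lambda_0})(x/L)$. For the linear and quadratic functionals in Eq. 27, the error is $o(L^2)$.

To bound correlations, note that the kernel of $\mathcal K$ and its derivatives are $O((1+r)^{-2})$. The cross-covariance $\Sigma$ of $\boldsymbol\zeta$ on two fixed-size discs a distance $r$ apart thus has trace norm of the same order. Replace $\Sigma$ by $t\Sigma$, with $0\le t\le1$. The Gaussian interpolation formula is

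$$\frac d{dt}\,\mathbb E_t\Psi=\mathbb E_t\,{\rm tr}(\Sigma\,D_1D_2\Psi).$$

Consider the covariance of $\Phi'_x$ with any smooth local function having bounded derivatives. It vanishes at $t=0$ together with its first $t$-derivative, so it is $O((1+r)^{-4})$.

Next consider $\mathbb E\,\Phi'_{x_1}\Phi'_{x_2}\Phi'_{x_3}$. Let $d=|x_1-x_2|$ be the shortest side of the triangle and $R$ the longest. Then $x_3$ is at least $R/2$ from both other points. Interpolate the covariance between point 3 and the pair. The value and first derivative again vanish at $t=0$. The second derivative is at most $C(1+R)^{-4}$ times the norms of

$$\mathbb E_t\left[D^2\Phi'_{x_3}\otimes D_iD_j(\Phi'_{x_1}\Phi'_{x_2})\right],\qquad i,j\in\{1,2\}.$$

These expectations would vanish if the three fields were independent, since each would contain a factor $\mathbb E\Phi'$ or $\mathbb ED\Phi'$. A further interpolation of all cross-covariances shows that they are $O((1+d)^{-2})$. Hence

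$$\left|\mathbb E\,\Phi'_{x_1}\Phi'_{x_2}\Phi'_{x_3}\right|\le C(1+R)^{-4}(1+d)^{-2},$$

which is integrable over the two relative positions.

We can now evaluate the three parts of Eq. 27.

1. The first bracket is the integral over $\Lambda^3$ of a translation-invariant kernel that is absolutely integrable in the relative positions. Divided by $|\Lambda|$, it tends to a constant independent of $\Lambda_0$.

2. The second bracket is linear in $\mathbf v$, with a kernel that is $O((1+r)^{-4})$. By Eq. 28, it equals $m_H\,\mathbf k\cdot\int_\Lambda\mathcal R\mathbf 1_\Lambda+o(L^2)$ for a fixed vector $\mathbf k$. Rotational invariance forces $\mathbf k=(k_0,0,0)$. Since $(\mathcal R\mathbf 1_\Lambda)_0=\mathbf 1_\Lambda$, this contribution per unit area is also independent of $\Lambda_0$.

3. By Eqs. 26 and 28, the last term equals $\frac12m_H^2\left[\chi_H+\chi_S\,s(\Lambda_0)\right]|\Lambda|+o(L^2)$.

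The only shape-dependent part of the limit of $b_3$ is therefore $\frac12m_H^2\chi_S\,s(\Lambda_0)$. Since $B_3=4b_2^2-2b_3$, Eq. 13 follows.
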